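\documentclass[oneside,english]{amsart}
\usepackage{geometry}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{defi}[theor]{Definition}
\newtheorem{prop}[theor]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theor]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\Med}{{\rm Med}}

\title[A short proof of dimension-dependent convex concentration]
{A short proof of dimension-dependent concentration for convex Lipschitz functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a random vector in $\R^n$ whose components are independent and $K$-subgaussian, and let $f$ be convex and $1$-Lipschitz. A theorem of Huang and Tikhomirov bounds each tail of $f(X)-\Med\,f(X)$ at level $t>0$ by
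$$
\exp\bigg(-\frac{c\,t^2}{K^2\log\big(2+\frac{K^2n}{t^2}\big)}\bigg).
$$
We give a short self-contained proof, with $c=1/640$. It combines an inequality for the values of a convex function at two points of the line with Maurey's tensorization of infimum convolutions. We also show that, if Talagrand's inequality for bounded variables is taken as known, the theorem follows from a single truncation.
\end{abstract}

\maketitle

\section{Introduction}

How far a Lipschitz function of independent variables can deviate from its median is a basic question in the theory of concentration of measure (see the books \cite{Ledoux,BLM}). This note concerns convex functions. Throughout, Lipschitz constants refer to the Euclidean norm, and $\Med$ denotes any median.

For bounded variables, the answer does not involve the dimension. Talagrand \cite{Tal95}, \cite[Theorem~6.6]{Tal96} proved that if $Y=(Y_1,\dots,Y_n)$ has independent components with values in $[-L,L]$, and $f:\R^n\to\R$ is convex and $1$-Lipschitz, then
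\begin{equation}\label{eq:talagrand}
\Prob\big\{|f(Y)-\Med\,f(Y)|\geq s\big\}\leq 4\exp\big(-s^2/(16L^2)\big),\quad s>0.
\end{equation}
Maurey \cite{Maurey} obtained estimates of this kind from an inequality for infimum convolutions, which he called the {\it convex property $(\tau)$}. For unbounded variables, dimension-free bounds require regularity of the tails in addition to fast decay; see \cite{FMNW,GRSST}.

\bigskip

Suppose now that the components of a random vector $X$ are independent and {\it $K$-subgaussian}, that is,
$$
\Exp\exp(X_i^2/K^2)\leq 2,\quad 1\leq i\leq n
$$
(equivalently, $\|X_i\|_{\psi_2}\leq K$). Using a truncation technique of Adamczak \cite{Adamczak}, Klochkov and Zhivotovskiy \cite{KZ} proved a version of \eqref{eq:talagrand} in which $L$ is replaced by a multiple of $\|\max_i|X_i|\|_{\psi_2}=O(K\sqrt{\log (2n)})$. Extensions to other Orlicz norms were given in \cite{Sambale,AK}. The best possible bound in terms of $n$, $K$ and $t$ was found by Huang and Tikhomirov.

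\begin{theor}[{\cite[Theorem~1.3]{HT}}]\label{th:main}
Let $n\geq 1$ and $K>0$. Suppose that $X=(X_1,\dots,X_n)$ has independent $K$-subgaussian components, and that $f:\R^n\to\R$ is convex and $1$-Lipschitz. Then for all $t>0$,
$$
\max\big(\Prob\{f(X)-\Med\,f(X)\geq t\},\,\Prob\{f(X)-\Med\,f(X)\leq -t\}\big)
\leq\exp\bigg(-\frac{c\,t^2}{K^2\log\big(2+\frac{K^2n}{t^2}\big)}\bigg),
$$
where $c>0$ is a universal constant.
\end{theor}

Matching lower bounds are given in \cite[Proposition~1.4]{HT}. The proof of the theorem in \cite[Section~4]{HT} introduces a modified convex distance and runs Talagrand's induction for it. The induction step is split according to where the mass of a set lies, and general distributions are reached by approximation with finitely supported ones.

A second route comes from recent work of Hu on random tensors \cite[Section~3]{Hu}. There, a subgaussian product measure is coupled with any measure of relative entropy $H$ at a weak transport cost $O(K^2H\log(e+n/H))$, and the theorem can then be deduced by Marton's argument \cite{Marton}. The construction needs a series of entropy estimates for the maximal coupling on the line, followed by a coordinate-by-coordinate coupling in $\R^n$. Both approaches also give information about non-convex sets, which we do not pursue.

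\bigskip

The purpose of this note is to prove Theorem~\ref{th:main} using no tools beyond the inequalities of H\"older and Markov. We show that every subgaussian distribution on the line has Maurey's property up to a factor close to one. After symmetrization, this becomes a statement about two points $x,y\in\R$: nothing is lost when they are close, and they are rarely far apart. The factors multiply under products, and a single application of Markov's inequality then handles both tails and all $t>0$.

The infimum convolution, its tensorization, and the computation for nearby points are taken from \cite[Section~IV]{Maurey}. The idea of accepting a small loss in each coordinate, at a scale chosen according to $t$, is from \cite{HT}. Our contribution is the two-point formulation (Lemma~\ref{lem:twopoint}), which makes this loss explicit for an arbitrary distribution.

\medskip

Section~\ref{sec:proof} contains the complete proof, with $c=1/640$. In Section~\ref{sec:trunc} we give a still shorter argument for readers who are willing to quote \eqref{eq:talagrand}. We have not found either argument in the literature.

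\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}

Replacing $X$, $f(x)$ and $t$ by $X/K$, $f(Kx)/K$ and $t/K$, we assume from now on that $K=1$.

\begin{defi}
Fix $L\geq 2$. The {\bf infimum convolution} of a Lipschitz function $\varphi$ on a Euclidean space is
$$
Q\varphi(x):=\inf_{z}\big(\varphi(x+z)+\|z\|_2^2/L^2\big).
$$
\end{defi}

If $\varphi$ is $\lambda$-Lipschitz, then so is $Q\varphi$. Moreover, since $r^2/L^2-\lambda r\geq-\lambda^2L^2/4$ for all $r$,
\begin{equation}\label{eq:sandwich}
\varphi-\lambda^2L^2/4\leq Q\varphi\leq\varphi.
\end{equation}
Lipschitz functions of $X$ have exponential moments of all orders, so every expectation below is finite.

\begin{prop}\label{prop:tau}
Let $X=(X_1,\dots,X_n)$ have independent $1$-subgaussian components, and let $L\geq 2$. Then every convex Lipschitz function $\varphi$ on $\R^n$ satisfies
$$
\Exp\, e^{Q\varphi(X)}\;\Exp\, e^{-\varphi(X)}\leq D^n,\quad\mbox{where }D:=1+2e^{-L^2/16}.
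$$
\end{prop}

We first deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $p$ be the larger of the two probabilities in the theorem, and let $X'$ be an independent copy of $X$. Each of the events $\{f(X)\leq\Med\,f(X)\}$ and $\{f(X)\geq\Med\,f(X)\}$ has probability at least $1/2$. Hence $p\leq 1/2$ and, by independence,
\begin{equation}\label{eq:sym}
p^2\leq p/2\leq\Prob\{f(X)-f(X')\geq t\}.
\end{equation}
Apply Markov's inequality, and then \eqref{eq:sandwich} and Proposition~\ref{prop:tau} with $\varphi:=\lambda f$ and $\lambda:=2t/L^2$. This gives
$$
p^2\leq e^{-\lambda t}\,\Exp\, e^{\lambda f(X)}\,\Exp\, e^{-\lambda f(X)}
\leq e^{-\lambda t+\lambda^2L^2/4}D^n
\leq\exp\big(-t^2/L^2+2ne^{-L^2/16}\big).
$$
Put $\ell:=\log(2+n/t^2)$ and $L^2:=160\,\ell$. We have $n\leq t^2e^{\ell}$ and $e^{9\ell}\geq 2^8e^{\ell}\geq 2^8e\,\ell\geq 640\,\ell$, so
$$
2ne^{-L^2/16}\leq 2t^2e^{-9\ell}\leq\frac{t^2}{320\,\ell}=\frac{t^2}{2L^2}.
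$$
Therefore $p\leq\exp(-t^2/(4L^2))=\exp(-t^2/(640\,\ell))$.
\end{proof}

The proposition rests on the following deterministic inequality.

\begin{lemma}\label{lem:twopoint}
Let $\varphi$ be a convex Lipschitz function on $\R$, let $x,y\in\R$, and set $d:=(x-y)^2/L^2$. Then
$$
e^{Q\varphi(x)-\varphi(y)}+e^{Q\varphi(y)-\varphi(x)}\leq 2+e^{d}\,{\bf 1}_{\{d>1/4\}}.
$$
\end{lemma}
\begin{proof}
By symmetry, we may assume that $a:=\varphi(x)-\varphi(y)\geq 0$. Take $z=\theta(y-x)$, with $\theta\in[0,1]$, in the definition of $Q\varphi(x)$. By convexity of $\varphi$ and the bound $Q\varphi(y)\leq\varphi(y)$, the left hand side is at most
$$
e^{(1-\theta)a+\theta^2d}+e^{-a}.
$$
If $d>1/4$, choose $\theta:=1$. If $d\leq 1/4$, choose $\theta:=2b$, where $b:=\min(a,1/2)$. Then $(1-\theta)a=b-2b^2$ and $\theta^2d\leq b^2$, so the last expression is at most
$$
e^{b-b^2}+e^{-b}=2e^{-b^2/2}\cosh(b-b^2/2)\leq 2e^{-b^2/2}\cosh b\leq 2.\qedhere
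$$
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tau}]
We use induction on $n$.

\medskip

{\bf The case $n=1$.} Let $X'$ be an independent copy of $X$, and put $d:=(X-X')^2/L^2$ and $W:=X^2+X'^2$. Then $\Exp\,e^W\leq 4$ and $d\leq 2W/L^2\leq W/2$. On the event $\{d>1/4\}$ we have $W>L^2/8$, and hence $d\leq W-L^2/16$. Averaging Lemma~\ref{lem:twopoint} over $(x,y)=(X,X')$, we get
$$
2\,\Exp\, e^{Q\varphi(X)}\;\Exp\, e^{-\varphi(X)}\leq 2+e^{-L^2/16}\,\Exp\,e^W\leq 2D.
$$

\medskip

{\bf The induction step} (following \cite[Lemma~5]{Maurey}). Write $X=(U,X_n)$ with $U\in\R^{n-1}$. For $y\in\R$, define
$$
\varphi_y:=\varphi(\cdot,y),\qquad \psi(y):=\log\Exp\, e^{Q\varphi_y(U)}.
$$
The function $y\mapsto Q\varphi_y(u)=\inf_z\big(\varphi(u+z,y)+\|z\|_2^2/L^2\big)$ is Lipschitz, uniformly in $u$. It is also convex, since the expression under the infimum is jointly convex in $(z,y)$. Thus $\psi$ is Lipschitz and, by H\"older's inequality, convex.

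The definition of $Q$ gives $Q\varphi(u,x)\leq Q\varphi_y(u)+(x-y)^2/L^2$ for all $u\in\R^{n-1}$ and $x,y\in\R$. Exponentiating, averaging over $u=U$, and taking the infimum over $y$, we obtain
$$
\Exp\, e^{Q\varphi(U,x)}\leq e^{Q\psi(x)},\quad x\in\R.
$$
The induction hypothesis, applied to $\varphi_x$, reads
$$
\Exp\, e^{-\varphi(U,x)}\leq D^{n-1}e^{-\psi(x)},\quad x\in\R.
$$
Integrate each of these two inequalities against the law of $X_n$, and multiply the results. By the case $n=1$ for $\psi$,
$$
\Exp\, e^{Q\varphi(X)}\;\Exp\, e^{-\varphi(X)}\leq D^{n-1}\,\Exp\, e^{Q\psi(X_n)}\;\Exp\, e^{-\psi(X_n)}\leq D^n.\qedhere
$$
\end{proof}

\begin{rem}
By Jensen's inequality, $\Exp\,e^{\pm\lambda(f(X)-\Exp f(X))}\leq\Exp\, e^{\lambda f(X)}\,\Exp\, e^{-\lambda f(X)}$. The same computation therefore proves Theorem~\ref{th:main} with the mean in place of the median, and with $c=1/320$.
\end{rem}

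\section{Proof of Theorem~\ref{th:main} from Talagrand's inequality}\label{sec:trunc}

Reductions to \eqref{eq:talagrand} by truncation appear in \cite{KZ,Sambale} and in \cite[Section~2]{HT}. They cut at or above the typical size of $\max_i|X_i|$. Here the level decreases with $t$, and many coordinates may exceed it. This does no harm, because we only need the discarded part to have Euclidean norm less than $t/4$.

As before, let $K=1$, let $\ell:=\log(2+n/t^2)$, and let $p$ be the larger of the two tail probabilities. Set
$$
L:=4\sqrt{\ell},\qquad Y:=\big(X_i\,{\bf 1}_{\{|X_i|\leq L\}}\big)_{i=1}^n,\qquad Z:=X-Y.
$$
For each $i$,
$$
\Exp\,e^{Z_i^2/2}\leq 1+e^{-L^2/2}\,\Exp\,e^{X_i^2}\leq 1+2e^{-8\ell}.
$$
Since $2ne^{-8\ell}\leq 2t^2e^{-7\ell}\leq t^2/64$, independence and Markov's inequality give
$$
\Prob\{\|Z\|_2\geq t/4\}\leq\exp\big(-t^2/32+2ne^{-8\ell}\big)\leq e^{-t^2/64}.
$$
Now $|f(X)-f(Y)|\leq\|Z\|_2$, so \eqref{eq:talagrand} with $s=t/4$ yields
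$$
\Prob\{|f(X)-\Med\,f(Y)|\geq t/2\}\leq e^{-t^2/64}+4e^{-t^2/(4096\,\ell)}\leq 5e^{-t^2/(4096\,\ell)}.
$$
If $f(X)-f(X')\geq t$, then one of $f(X)$, $f(X')$ is at distance at least $t/2$ from $\Med\,f(Y)$. By \eqref{eq:sym}, it follows that $p^2\leq 10\,e^{-t^2/(4096\,\ell)}$. Finally, $p\leq 1/2$ gives $p^6\leq p^2/16\leq e^{-t^2/(4096\,\ell)}$, which is the theorem with $c=1/24576$.\hfill$\square$

\end{document}
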